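# A short proof that online manipulation of weighted veto elections is P^NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Hemaspaandra, Hemaspaandra and Rothe proved that online weighted coalitional manipulation of veto elections is $\mathrm{P^{NP}}$-complete, even with four candidates. We give a short proof that starts from the definition of $\mathrm{P^{NP}}$. The manipulators look for a cheap accepting run of an oracle machine, the nonmanipulators look for a cheap rejecting run, and the true run is the cheapest of all. One linear form turns this contest into an election. We also give short proofs of the same authors' $\mathrm{P^{NP[1]}}$-, $\Sigma_{2k}^p$- and PSPACE-completeness theorems.

## 1. The theorem and its background

An instance of *online weighted coalitional manipulation* [4] consists of:

- a set of candidates, the coalition's preference order $\sigma$ on them, and a distinguished candidate $d$;
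- the ballots already cast, each a ranking of the candidates;
- the list of remaining voters in voting order, each marked as a manipulator or a nonmanipulator, the first being a manipulator.

Every voter has a nonnegative integer weight, written in binary, and sees all earlier ballots. Call a candidate $c$ *good* if $c\ge_\sigma d$, and *bad* otherwise. The question is whether the manipulators can force some good candidate to be among the winners, whatever the nonmanipulators do.

Under the *veto* rule, each ballot vetoes its last-ranked candidate. A candidate's *load* is the total weight of the voters who veto it. The winners are the candidates of least load.

**Theorem** (Hemaspaandra, Hemaspaandra and Rothe [4, Theorem 13]). *Online weighted coalitional manipulation for veto is $\mathrm{P^{NP}}$-complete under polynomial-time many-one reductions, even when restricted to four candidates.*

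### The previous proof

This theorem has the most involved proof in [4], and I know of no other proof of it. The hardness argument there has four stages.

1. It cites Wagner [8] for the $\mathrm{P^{NP}}$-completeness of deciding whether two 3CNF formulas have the same maximal satisfying assignment.
2. In three claims, it turns this equality into an inequality, makes one formula satisfiable, and restores 3CNF while respecting the order on assignments.
3. It applies Wagner's reduction to Subset Sum to both formulas. This uses two properties extracted from Wagner's construction, which is not reproduced.
4. It builds an election from the two Subset Sum instances and verifies the two directions separately.

### What is new

The proof below uses no previously known complete problem and no previously known reduction to Subset Sum. It has no formula transformations. Its only outside fact is the textbook simulation of machines by circuits [1, Chapter 6]:

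> For a polynomial-time algorithm and a given input length, one can construct, in time polynomial in that length, an equivalent circuit of two-input NAND gates.

The simplification comes from letting both sides compete on *one* circuit, with *one* list of weights, for opposite verdicts (Lemma 2). The comparison is then an inequality from the start, and the losing side's optimum never has to be determined. The resulting election is symmetric, so one line of arithmetic verifies it.

The ingredients are classical, and each is proved where it is used. Ranking oracle answers lexicographically goes back to Papadimitriou [7] and Krentel [6]. Packing equations into the digits of one number goes back to Karp [5] and earlier. The linear description of NAND appears, for example, in [3]. Deineko, Klinz and Woeginger [2] use the distance from a target to the nearest subset sum in a different $\mathrm{P^{NP}}$-completeness proof. Lemma 1 and the upper bound are the threshold argument of [4], which we also use for hardness.

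## 2. Proof of the theorem

### 2.1 The game compares two numbers

If there are no bad candidates, the answer is yes. Otherwise, start from the ballots already cast and define:

- $\beta$, the largest minimum load over the **bad** candidates that can be reached by adding only the remaining **manipulators'** vetoes;
- $\gamma$, the largest minimum load over the **good** candidates that can be reached by adding only the remaining **nonmanipulators'** vetoes.

Moving a veto from a good candidate to a bad one lowers no bad candidate's load. So $\beta$ can be attained by vetoing only bad candidates. Likewise, $\gamma$ can be attained by vetoing only good ones.

**Lemma 1.** *The manipulators can force success if and only if $\beta\ge\gamma$.*

*Proof.* Suppose $\beta\ge\gamma$. The manipulators cast vetoes on bad candidates that attain $\beta$, ignoring the other side's moves. Every bad candidate ends with load at least $\beta$. Good candidates receive new vetoes only from nonmanipulators, so one of them ends with load at most $\gamma$. Hence some good candidate wins.

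If $\gamma>\beta$, the nonmanipulators use the symmetric strategy. Every good candidate ends with load at least $\gamma$, and some bad candidate ends with load at most $\beta$. Hence no good candidate wins. ∎

The questions "$\beta\ge t$?" and "$\gamma\ge t$?" are in NP, since one can guess the vetoes. Both numbers lie between $0$ and the total weight, so binary search with an NP oracle finds them in polynomial time. Thus the problem is in $\mathrm{P^{NP}}$, for any number of candidates.

### 2.2 An oracle computation compares two distances

Given nonnegative integers $w=(w_1,\dots,w_n)$, let

$$\delta(T)=\min_{y\in\{0,1\}^n}|w\cdot y-T|$$

be the distance from $T$ to the nearest subset sum of $w$.

**Lemma 2.** *Let $L\in\mathrm{P^{NP}}$. From an input $x$ one can compute in polynomial time nonnegative integers $w_1,\dots,w_n,T_0,T_1$ such that $\delta(T_1)<\delta(T_0)$ if $x\in L$, and $\delta(T_0)<\delta(T_1)$ if $x\notin L$.*

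*Proof.* Let $M$ decide $L$ in polynomial time with an NP oracle. By adding a clock and dummy queries, we may assume that on input $x$ it runs in polynomial time and asks exactly $q\ge1$ queries, whatever answers it receives. By padding, all witnesses for these queries have one polynomial length.

**The true run is the cheapest.** Given $q$ proposed witnesses, simulate $M$ on $x$, answering the $i$th query "yes" exactly when the $i$th string is a valid witness for it. Record $a_i=0$ for "yes" and $a_i=1$ for "no". Record the *verdict* $r=1$ if $M$ accepts and $r=0$ otherwise. The *cost* of the run is

$$a=\sum_{i=1}^q 2^{q-i}a_i,\qquad 0\le a<2^q .$$

Let $a^*$ and $r^*$ be the cost and verdict of the *true run*, in which all answers are correct. The simulation produces this run when given valid witnesses for its positive queries.

Every other simulated run costs more than $a^*$. Indeed, a simulated "yes" is never wrong. So at the first answer that departs from the true run, the simulation records a $1$ where the true run has a $0$.

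**One linear form.** Build a circuit of NAND gates, numbered $1,\dots,m$, that maps the proposed witnesses to $a_1,\dots,a_q,r$. Take a 0/1 variable for each circuit input and each gate output, and one extra 0/1 variable $s_j$ for each gate $j$. Let $y$ be the vector of all these variables. In particular, $a_1,\dots,a_q,r$ are now coordinates of $y$.

If gate $j$ has input variables $u_j,v_j$ and output variable $z_j$, put

$$e_j=u_j+v_j+2z_j+s_j-3 .$$

Some choice of $s_j$ makes $e_j=0$ exactly when $u_j+v_j+2z_j\in\{2,3\}$, that is, exactly when $z_j=\mathrm{NAND}(u_j,v_j)$. For a desired verdict $b\in\{0,1\}$, put $e_0=r-b$. Note that $|e_j|\le3$ for all $j$.

Define $w$ and $T_b$ by collecting terms in

$$w\cdot y-T_b\;=\;a+2^{q+1}\sum_{j=0}^m4^je_j. \tag{1}$$

The coefficients $w_i$ do not depend on $b$. They and the targets $T_0,T_1$ are nonnegative integers of $O(q+m)$ bits, computable in polynomial time. It suffices to show that

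$$\delta(T_b)\le a^*\iff b=r^*.$$

If $b=r^*$, evaluate the circuit on an input that produces the true run, and choose the $s_j$ so that all $e_j$ vanish. Then (1) equals $a^*$.

Conversely, suppose some $y$ gives (1) absolute value at most $a^*$. Since $a$ and $a^*$ are both less than $2^q$, the integer $\sum_j4^je_j$ must be zero. Then every $e_j$ is zero, because the first nonzero one would have to be divisible by $4$. So $y$ is a correct evaluation of the circuit, with verdict $b$ and cost $a\le a^*$. Only the true run is that cheap, so $b=r^*$. ∎

### 2.3 The election

Given $L\in\mathrm{P^{NP}}$ and $x$, take $w,T_0,T_1$ from Lemma 2. Put $W=\sum_iw_i$ and $H=W+T_0+T_1$. The candidates are $c_1>_\sigma c_2>_\sigma c_3>_\sigma c_4$, and $d=c_2$. Four past voters create the following nonnegative loads.

| $c_1$ (good) | $c_2$ (good) | $c_3$ (bad) | $c_4$ (bad) |
|---|---|---|---|
| $H-T_0$ | $H+T_0-W$ | $H-T_1$ | $H+T_1-W$ |

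The remaining voters are $n$ manipulators of weights $w_1,\dots,w_n$, followed by $n$ nonmanipulators of the same weights.

Consider a pair of candidates with loads $H-T$ and $H+T-W$. If one side puts a subset sum $S$ on the first and the remaining $W-S$ on the second, the smaller load becomes

$$\min\{H+(S-T),\;H-(S-T)\}=H-|S-T|. \tag{2}$$

Hence $\beta=H-\delta(T_1)$ and $\gamma=H-\delta(T_0)$. By Lemmas 1 and 2,

$$\text{the manipulators can force success}\iff\delta(T_1)\le\delta(T_0)\iff x\in L .$$

This proves the theorem. ∎

## 3. What else the proof gives

**Identical weights and any order.** Hardness holds even when the two sides have the same list of weights. Lemma 1 does not depend on the voting order, so the two sides may also be interleaved in any way.

**Any fixed number of candidates from four upward.** Add bad candidates with past load $H$. Since $\beta\le H$, neither $\beta$ nor $\gamma$ changes.

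**Destructive manipulation.** In the destructive problem of [4], the candidates $c\le_\sigma d$ are the bad ones, and the goal is that none of them wins. This is impossible if all candidates are bad. Otherwise, the two strategies in Lemma 1 show that it can be forced exactly when $\beta>\gamma$. Our instances have $\beta\ne\gamma$, so taking $d=c_3$ shows that the destructive problem is also $\mathrm{P^{NP}}$-complete, even with four candidates. This case is not treated in [4].

## 4. The companion completeness theorems

The following results are also from [4]. They are not needed for the theorem above.

**Proposition 3** ([4, Theorem 12]). *With three candidates, online weighted coalitional manipulation for veto is complete for $\mathrm{P^{NP[1]}}$, that is, polynomial time with one NP query.*

*Proof.* If there are no bad candidates, the answer is yes. Otherwise there is a single good candidate or a single bad one. Then one of $\gamma,\beta$ is found by addition, and one NP query decides whether $\beta\ge\gamma$.

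For hardness, we may assume that the machine's one query is an instance $(w,T)$ of the NP-complete problem Subset Sum [5], which asks whether $\delta(T)=0$. Simulate the machine on both answers. If its verdict does not depend on the answer, output a fixed yes- or no-instance accordingly.

Otherwise put $W=\sum_i w_i$ and $H=W+T+1$. Create a pair of candidates with loads $H-T$ and $H+T-W$, and use (2).

- Suppose the machine accepts exactly on "yes". Make the pair bad, give the manipulators the weights $w$, and use no nonmanipulators. Add a good candidate of load $H$. Then $\beta=H-\delta(T)$ and $\gamma=H$.
- Suppose it accepts exactly on "no". Make the pair good, use one manipulator of weight $0$, and give the nonmanipulators the weights $w$. Add a bad candidate of load $H-1$. Then $\beta=H-1$ and $\gamma=H-\delta(T)$.

In both cases $\beta\ge\gamma$ exactly when the machine accepts. ∎

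As in [4], a general election rule may read the names of candidates and voters, and may return no winner.

**Proposition 4** ([4, Theorems 4 and 5]). *For every rule with polynomial-time winner determination, online manipulation is in PSPACE. With at most $k$ remaining manipulators, for fixed $k\ge1$, it is in $\Sigma_{2k}^p$. There is such a rule for which these problems are complete for the respective classes. All of this holds with or without weights.*

*Proof.* The game has polynomially many moves, each of polynomial length, and its outcome is computable in polynomial time. Depth-first search therefore solves it in polynomial space. With at most $k$ manipulators, the moves form at most $2k$ alternating quantifier blocks, beginning with $\exists$.

For hardness we store a formula in a candidate's name, as [4] does. We avoid their procedure for decoding ballots into bit vectors by letting the formula refer to the ballots directly. The rule ignores weights and is as follows:

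> A candidate wins if and only if its name is a true Boolean combination of statements "some voter named $v$ ranks $c$ above $c'$".

A statement that mentions an absent voter or candidate is false. Winners are computable in polynomial time.

Given a quantified Boolean formula $\exists X_1\forall X_2\cdots Q_\ell X_\ell\,\Phi$, create voters $1,\dots,\ell$, who vote in that order. The odd-numbered voters are the manipulators. Create two candidates $x^+,x^-$ for each variable $x$. Add a candidate $d$, ranked first in $\sigma$, whose name is $\Phi$ with each $x\in X_i$ replaced by "some voter named $i$ ranks $x^+$ above $x^-$".

Voter $i$'s ballot chooses an arbitrary assignment to $X_i$, and $d$ wins exactly when the chosen assignments satisfy $\Phi$. So the manipulators can force success exactly when the quantified formula is true. Deciding this is PSPACE-complete in general, and $\Sigma_{2k}^p$-complete for $\ell=2k$ [1, Chapters 4 and 5]. In the latter case there are exactly $k$ manipulators. ∎

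## References

[1] S. Arora and B. Barak. *Computational Complexity: A Modern Approach.* Cambridge University Press, 2009.

[2] V. G. Deineko, B. Klinz and G. J. Woeginger. Uniqueness in quadratic and hyperbolic 0-1 programming problems. arXiv:1312.0903, 2013.

[3] J. Groth, R. Ostrovsky and A. Sahai. Perfect non-interactive zero knowledge for NP. In *EUROCRYPT 2006*.

[4] E. Hemaspaandra, L. A. Hemaspaandra and J. Rothe. The complexity of online manipulation of sequential elections. *Journal of Computer and System Sciences* 80 (2014), 697–710. Theorem numbers and descriptions of proofs refer to arXiv:1202.6655, revision of September 2012.

[5] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.

[6] M. W. Krentel. The complexity of optimization problems. *Journal of Computer and System Sciences* 36 (1988), 490–509.

[7] C. H. Papadimitriou. On the complexity of unique solutions. *Journal of the ACM* 31 (1984), 392–400.

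[8] K. W. Wagner. More complicated questions about maxima and minima, and some closures of NP. *Theoretical Computer Science* 51 (1987), 53–80.
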